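\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{nosep,topsep=0.5ex}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\res}{\operatorname{res}}

\title{Sensitivity Oracles for Steiner and All-Pairs Mincuts in\\ Weighted Graphs under Any Number of Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with $n$ vertices, $m$ edges and polynomially bounded integer capacities. A \emph{Sensitivity Oracle} for Steiner mincut reports a minimum cut separating a vertex set $S$ after some edges fail. For weighted graphs, Bhanja [2024] gave such an oracle for one failure and left multiple failures open. The known compact oracles for multiple failures need unit capacities.

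We give a randomized data structure with $\tO(m+n)$ space and preprocessing time. A query consists of any $f$ capacity changes and any set $S$, and the answer is an exact $S$-mincut of the changed graph. Let $\lambda_S$ be its capacity, and let $\kappa(\tau)$ be the number of $\tau$-edge-connected classes of the changed graph.
\begin{enumerate}
\item \textbf{Steiner mincut:} The query time is $n^{1+o(1)}(f+\kappa(\lambda_S))$, which is at most $n^{1+o(1)}(f+n-|S|+1)$.
\item \textbf{All-pairs mincut:} For $S=\{s,t\}$, the query time is also at most $n^{1+o(1)}(f\rho^2+\rho^{11})$, where $\rho=\min_{\tau\le\lambda_S}(\kappa(\tau)+\lambda_S/\tau)$. In particular, it is $(f+1)n^{1+o(1)}$ whenever the $(s,t)$-mincut is within a factor $n^{o(1)}$ of the global mincut.
\item \textbf{Lower bound:} Already for two failures, $\Omega(m\log n)$ bits are necessary for every size of $S$, even if the failed capacities are known.
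\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}
Links of a real network fail or lose capacity, often several at a time, and are repaired soon afterwards. It is wasteful to solve a problem on the whole network again after each such event. A \emph{Sensitivity Oracle} is a data structure that is built once and then reports the solution for any given set of failures. This article concerns Sensitivity Oracles for minimum cuts in weighted graphs.

Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges. The capacity $w(e)$ of an edge is an integer in $[0,W]$, where $W=n^{\cO(1)}$, and a missing edge has capacity $0$. For $X,Y\subseteq V$, let $w(X,Y)=\sum_{x\in X,y\in Y}w(x,y)$. The capacity of a set $C$ is $c(C)=w(C,V\setminus C)$.

\begin{definition}[Steiner cut]
Let $S\subseteq V$ and $|S|\ge2$. An \emph{$S$-cut} is a set $C\subset V$ that contains some but not all vertices of $S$. An \emph{$S$-mincut} is an $S$-cut of least capacity, and $\lambda_S$ denotes this capacity.
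\end{definition}
The cases $S=V$ and $S=\{s,t\}$ are the global mincut and the $(s,t)$-mincut.

\begin{definition}[multiple edge Sensitivity Oracle]
A \emph{query} consists of a set $S$ and $f$ vertex pairs, each with a new capacity in $[0,W]$. The oracle must report an $S$-mincut of the changed graph, and its capacity.
\end{definition}
This covers failures, partial losses of capacity, and insertions. Neither $f$ nor $S$ is known when the oracle is built.

For one failure in a weighted graph, there are $\cO(n^2)$ space oracles for $(s,t)$-mincut \cite{CH91,AFLR19,BB24}. For a fixed Steiner set, Bhanja \cite{Bha24} reports an $S$-mincut after one failure using $\cO(n(n-|S|+1))$ space, and poses multiple failures as an open problem.

All later progress on multiple failures that we know of is for unit capacities. It includes dual failure oracles \cite{BBP23,Bha25} and oracles for any number of failures \cite{ACP26,CKS26}. These results do not carry over to weighted graphs, since losing an edge of capacity $w$ amounts to $w$ unit failures. For weighted graphs one can either tabulate the answers in $n^{\cO(f)}$ space or recompute in $m^{1+o(1)}$ time, which is quadratic for dense graphs. This leads to the following question.

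\begin{question}\label{q}
Can an exact Steiner mincut of a weighted graph be reported after several failures faster than by recomputation, using space that does not grow with the number of failures?
\end{question}

\subsection{Our Results}
We write $\tO$ to hide factors polylogarithmic in $n$, and $\hO$ to hide factors $n^{o(1)}$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-a}$, for any desired constant $a$.

Two vertices are \emph{$\tau$-connected} if every cut that separates them has capacity at least $\tau$. This is an equivalence relation. We call its classes \emph{$\tau$-classes} and denote their number by $\kappa(\tau)$. Equivalently, a Gomory--Hu tree has $\kappa(\tau)-1$ edges of capacity less than $\tau$. In the theorems below, $\kappa$ and $\lambda_S$ refer to the changed graph, and the query does not depend on the random bits of the oracle.

\begin{theorem}[Sensitivity Oracle for Steiner Mincut]\label{thm:steiner}
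There is a data structure of $\tO(m+n)$ space, built in $\tO(m+n)$ time, that, given any $f$ capacity changes and any set $S$, reports w.h.p.\ an $S$-mincut and its capacity in time
\[
\hO\big(n\,(f+\kappa(\lambda_S))\big)\ \le\ \hO\big(n\,(f+n-|S|+1)\big).
\]
\end{theorem}
The inequality holds because $S$ lies inside one $\lambda_S$-class. The quantity $n(n-|S|+1)$, which is the space needed in \cite{Bha24} for one failure, thus reappears in the query time for any number of failures. The first bound is useful for small sets $S$ as well. If the $(s,t)$-mincut has the $j$-th smallest capacity in the Gomory--Hu tree, then it is found in $\hO(n(f+j))$ time.

For a typical pair, however, $j$ is $\Theta(n)$, even if all connectivities in the graph are of the same order. Our second result, proved by a different method, handles this situation.

\begin{theorem}[Sensitivity Oracle for All-Pairs Mincut]\label{thm:pair}
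Given any $f$ capacity changes and any pair $S=\{s,t\}$, the same data structure reports w.h.p.\ an $(s,t)$-mincut and its capacity in time
\[
\hO\big(n\,(f\rho^2+\rho^{11})\big),\qquad\text{where }\ \rho=\min_{0<\tau\le\lambda_S}\big(\kappa(\tau)+\lambda_S/\tau\big).
\]
(If $\lambda_S=0$, take $\rho=1$.)
\end{theorem}
Taking $\tau=\lambda_V$ gives $\rho\le1+\lambda_S/\lambda_V$. So exact $(s,t)$-mincuts are reported in $(f+1)n^{1+o(1)}$ time whenever they exceed the global mincut by a factor of at most $n^{o(1)}$. The same holds if the graph breaks into $n^{o(1)}$ classes of such high connectivity.

As another example, suppose every vertex has $\Omega(n)$ edges whose capacity is within a constant factor of the largest capacity in the graph. The other edges are arbitrary. Among any sufficiently large constant number of vertices, two have $\Omega(n)$ common neighbors along such edges. Hence $\rho=\cO(1)$ for all pairs, whereas recomputation takes quadratic time.

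For one failure of known capacity, $\cO(n)$ space suffices to report $\lambda_S$ \cite{Bha24}. This is impossible for two failures, and the space of our oracle is optimal up to polylogarithmic factors.

\begin{theorem}[Lower Bound]\label{thm:lb}
Let $n\ge20$ be even, let $2n\le m\le n^2/5$, and fix any size $2\le|S|\le n$. A data structure that reports $\lambda_S$ after the failure of any two edges needs $\Omega(m\log n)$ bits in the worst case. This holds even if the capacities of the failed edges are given with the query.
\end{theorem}

\begin{remark}
When $f$ and $\kappa(\lambda_S)$, or $f$ and $\rho$, are $n^{o(1)}$, the query time is within $n^{o(1)}$ of the worst-case time to list the vertices of a cut. We do not claim optimal query time otherwise. The bounds give nothing over recomputation for sparse graphs, or when $\kappa(\lambda_S)$ and $\rho$ are both large. The changes can also be made permanent. Theorem~\ref{thm:steiner} then gives a fully dynamic algorithm against an oblivious adversary, with $\tO(n)$ worst-case update time and $\hO(n\,\kappa(\lambda_S))$ query time.
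\end{remark}

\subsection{Related Works}
For directed graphs with unit capacities, Choudhary, Kumar and Saggi \cite{CKS26} report the capacity of a fixed $(s,t)$-mincut after $f$ updates in time polynomial in $f$, using $\tO(f^2n^2)$ space. Recent all-pairs oracles for a single update appear in \cite{BKP26,BPP26}. Exact fully dynamic global mincut in unweighted graphs has update time $\tO(n)$ by Goranci et al.\ \cite{GHN23}, and $\tO(n^{12/13})$ by Kenneth-Mordoch and Krauthgamer \cite{KK26}.

Our data structure combines standard parts: random minimum spanning forests and sampling \cite{Kar99}, sparsification trees \cite{EGIN97}, and a version of Frederickson's two-dimensional topology trees \cite{Fre85}. The main work is in the two query algorithms.

Theorem~\ref{thm:steiner} starts from Karger's tree packing approach \cite{Kar00}. The use of Monge matrices in that approach is due to Mukhopadhyay and Nanongkai \cite{MN20}, as is the observation that much capacity joins the two parts cut off by a pair of tree edges. Packings of Steiner trees guide cut computations in \cite{AKL22}. We also use multiflow locking, due to Karzanov and Lomonosov, in the laminar form treated by Ibaraki, Karzanov and Nagamochi \cite{IKN98}. The new step is Lemma~\ref{lem:interval}, which makes a near-minimum Steiner cut an interval of a random vertex order. It is related in spirit to Bencz\'ur's polygon representation of near-minimum global cuts \cite{Ben95}.

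Theorem~\ref{thm:pair} describes cuts by closed sets of a residual graph, as Picard and Queyranne do \cite{PQ80}, and samples residual graphs, as Karger and Levine do \cite{KL15}. Narrowing a lattice by adding implications is a familiar device in submodular minimization; see \cite{GJS23} for sparse minimizers. The new step is Lemma~\ref{lem:coarse}. It builds a sparse graph that agrees with $G$ on all remaining candidate cuts to an arbitrarily small additive error, without reading $G$.

\subsection{Organization of the Article}
Section~\ref{sec:prelim} lists the known results that we use, and Section~\ref{sec:ds} describes the data structure. Sections~\ref{sec:steiner} and~\ref{sec:pair} prove Theorems~\ref{thm:steiner} and~\ref{thm:pair}, and can be read independently. Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:concl} states open problems.

\section{Preliminaries}\label{sec:prelim}
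A set $C$ \emph{splits} a set $X$ if it contains some but not all of $X$. An edge \emph{crosses} $C$ if $C$ splits its endpoints. A family of sets is \emph{laminar} if any two members are nested or disjoint. A subscript indicates the graph in which a capacity is measured. The letter $b$ denotes a sufficiently large constant.

\begin{lemma}[Sub-modularity of Cuts]\label{lem:sub}
For all $A,B\subseteq V$,
\begin{enumerate}
\item $c(A)+c(B)=c(A\cap B)+c(A\cup B)+2w(A\setminus B,B\setminus A)$, and
\item $c(A)+c(B)\ge c(A\setminus B)+c(B\setminus A)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Known results]\label{thm:known}
Consider a graph with at most $n$ vertices, $m'$ edges and integer capacities bounded by $n^{\cO(1)}$.
\begin{enumerate}[label=(\alph*)]
\item \cite{BK15} An \emph{$\epsilon$-sparsifier} can be computed w.h.p.\ in $\tO(m'+n)$ time. It is a reweighted subgraph with $\tO(n/\epsilon^2)$ edges that preserves all cuts within a factor $1\pm\epsilon$. (Rounding the sampling probabilities up to powers of two keeps its capacities integral.)
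\item \cite{CKL22,vdB23} An integral maximum flow can be computed in $\hO(m')$ time, also in directed graphs.
\item \cite{ALPS23} A Gomory--Hu tree can be computed w.h.p.\ in $\hO(m'+n)$ time.
\item \cite{Kar99} Suppose every cut has capacity at least $\tau$. If each edge $e$ is kept independently with probability $\min\{1,w(e)\,b\ln n/\tau\}$, then the resulting graph is connected w.h.p.
\item \cite{Meh88,GB93} Let $Q$ be a vertex set with $\lambda_Q>0$, and let $\ell\ge0$ be edge lengths. In $\tO(m')$ time one can find a tree that contains $Q$, has all its leaves in $Q$, and has length at most $2\sum_e\ell(e)w(e)/\lambda_Q$.
\end{enumerate}
\end{theorem}
Part (e) is Mehlhorn's implementation of the minimum spanning tree heuristic. That heuristic costs at most twice the cut relaxation, for which $w/\lambda_Q$ is feasible. We also use range trees for planar range sums and range reporting. They take near-linear time to build and $\tO(1)$ time per query and per reported point.

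\section{A Near-Linear Space Data Structure}\label{sec:ds}
\paragraph{Limitations of sparsifiers.}
A sparsifier is easy to update, but it cannot compare two cuts of nearly equal capacity. The exact capacity of one cut, on the other hand, may be a sum of $\Omega(n^2)$ terms. So we keep, besides sparsifiers, a vertex order in which light cuts consist of few intervals, together with exact sums over pairs of intervals.

\paragraph{Sparsifiers.}
Group the edges by their smaller endpoint, and place the $n$ groups at the leaves of a balanced binary tree. For an accuracy $\epsilon$, each internal node stores an $\epsilon/(4\log n)$-sparsifier of the union of its children's graphs. It stores the union itself if that is already small enough. The root then holds an $\epsilon$-sparsifier of $G$.

Each level stores at most $m$ edges. A capacity change is handled by recomputing one leaf-to-root path in $\tO(n/\epsilon^2)$ time. We keep such a tree for every power of two $\epsilon\ge1/n$, and for $\epsilon=1/100$. A query updates only the trees that it uses.

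\paragraph{The order $\pi$.}
Give each edge $e$ of positive capacity the \emph{priority} $\xi_e/w(e)$, where the $\xi_e$ are independent and uniform in $[0,1]$. Precision of $\cO(\log n)$ bits suffices. Let $F$ be the minimum spanning forest for these priorities. A capacity change deletes at most one edge of $F$ and inserts at most one. We find these edges in $\tO(n)$ time by storing minimum spanning forests in a tree as above.

Keep an Euler tour of each tree of $F$, with one designated occurrence of every vertex. Let $\pi$ list the designated occurrences, tour after tour. Linking or cutting a forest edge changes $\pi$ by $\cO(1)$ splits and concatenations, which are found in $\cO(n)$ time.

A \emph{gap} is a pair of consecutive vertices of $\pi$. Fix $\tau>0$ and let $p=b\ln n/\tau$. A gap is \emph{$\tau$-short} if its vertices lie in the same tour and the part of the tour between them uses only edges of priority at most $p$. Otherwise it is \emph{$\tau$-long}. Each edge of $F$ is used by at most two gaps.

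\begin{lemma}[\textsc{Few Gaps Property}]\label{lem:gaps}
For any fixed graph and $\tau$, each of the following holds w.h.p.
\begin{enumerate}
\item At most $2\kappa(\tau)$ gaps are $\tau$-long.
\item Any one fixed set $C$ splits $\cO((1+c(C)/\tau)\log n)$ of the $\tau$-short gaps.
\item Simultaneously for all sets $C$, the number of gaps split by $C$ is $\tO(\kappa(\tau)+c(C)/\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_p$ consist of the edges of priority at most $p$. It contains each edge independently with probability $\min\{1,pw(e)\}$.

(1) Choose a representative of each $\tau$-class, and identify all representatives. Every cut of the resulting graph separates some vertex from its representative, so it has capacity at least $\tau$. By Theorem~\ref{thm:known}(d), $G_p$ has at most $\kappa(\tau)$ components. Hence, if $F$ has $j$ trees, at most $\kappa(\tau)-j$ of its edges have priority above $p$. There are then at most $2(\kappa(\tau)-j)+j-1$ long gaps.

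(2) Let $N(C)$ be the number of edges of $G_p$ that cross $C$. Then $C$ splits at most $2N(C)$ short gaps. The Chernoff bound gives $\Pr[N(C)\ge x]\le2^{-x}$ for $x\ge6p\,c(C)$.

(3) Fix an integer $1\le j\le n$; larger capacities need no argument, as there are fewer than $n$ gaps. By (1) and (2), a set of capacity at most $j\tau$ splits at most $x_j=\cO(\kappa(\tau)+j\log n)$ gaps with probability at least $1/2$. In any one order, at most $2n^{x_j}$ sets split so few gaps. So at most $4n^{x_j}$ sets have capacity at most $j\tau$. Apply the Chernoff bound with $x=\Theta(x_j\log n)$, and take a union bound over these sets and over $j$.
\end{proof}

\begin{lemma}[Interval sums]\label{lem:sums}
Using $\tO(m+n)$ space and preprocessing time, we can report $w(I,J)$ for any two intervals $I,J$ of $\pi$ in $\tO(1)$ time. A capacity change, split or concatenation takes $\tO(n)$ time.
\end{lemma}
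\begin{proof}
Store $\pi$ at the leaves of an AVL tree, and identify a node with its set of leaves. Store the nonzero values $w(X,Y)$, for all pairs of nodes $X,Y$, in one dictionary per node. An edge contributes to $\cO(\log^2n)$ values, and a query adds up $\cO(\log^2n)$ values. A split or concatenation creates and discards $\cO(\log n)$ nodes. The values for a new node are sums of values for its two children, so they are computed in $\tO(n)$ time.
\end{proof}

A query begins by applying its $f$ changes to $F$, to the interval sums and to the $1/100$-sparsifier $\tilde G$. This takes $\tO(fn)$ time. All modifications are recorded and undone when the query ends. \emph{From now on, $G$ denotes the changed graph.} If $\lambda_S=0$, then some tree of $F$ is an $S$-mincut, so we assume $\lambda_S\ge1$. We also compute a Gomory--Hu tree of $\tilde G$ in $\hO(n)$ time. It gives the classes of $\tilde G$ at every threshold, and the capacity $\tilde\lambda$ of an $S$-mincut of $\tilde G$.

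\section{A Sensitivity Oracle for Steiner Mincut}\label{sec:steiner}
Write $\kappa=\kappa(\lambda_S)$. Fix $s_0\in S$ and an $S$-mincut $C^*$ with $s_0\notin C^*$.

We first reduce to a graph with a well-connected set $Q$ of \emph{terminals} and fewer than $\kappa$ other vertices. We then find an order of $Q$ in which $C^*\cap Q$ is an interval, and finally search the intervals. The difficulty throughout is caused by the nonterminals. They can be placed in exponentially many ways, and much of the connectivity between terminals may run through them.

\subsection{Reducing to Few Nonterminals}
Let $Q$ be the $0.9\tilde\lambda$-class of $\tilde G$ that contains $S$. The $0.95\tilde\lambda$-classes of $\tilde G$ outside $Q$ are called \emph{blobs}.

\begin{lemma}\label{lem:blobs}
There are fewer than $\kappa$ blobs, and $C^*$ splits none of them.
\end{lemma}
\begin{proof}
Vertices that are $\lambda_S$-connected in $G$ are $0.99\lambda_S$-connected in $\tilde G$, and $0.99\lambda_S\ge0.95\tilde\lambda$. So $\tilde G$ has at most $\kappa$ classes at threshold $0.95\tilde\lambda$, and at least one of them lies in $Q$.

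Let $Y$ be a blob. Some cut $X$ with $c_{\tilde G}(X)<0.9\tilde\lambda$ contains a vertex of $Y$ but not $s_0$. It splits neither $Y$ nor $Q$, so $Y\subseteq X$ and $X\cap Q=\emptyset$. If $C^*$ splits $Y$, then so does $X\setminus C^*$. Hence
\[
c(X\setminus C^*)\ge0.95\tilde\lambda/1.01>0.9\tilde\lambda/0.99>c(X).
\]
By Lemma~\ref{lem:sub}(2), the $S$-cut $C^*\setminus X$ is lighter than $C^*$, a contradiction.
\end{proof}

Contract every blob, in both $G$ and $\tilde G$. Let $U$ be the set of contracted vertices and $k=|U|<\kappa$. Let $\mu$ be the capacity of a $Q$-mincut in the contracted $\tilde G$. Then
\begin{equation}\label{eq:mu}
0.9\tilde\lambda\ \le\ \mu\ \le\ c_{\tilde G}(C^*)\ \le\ 1.03\tilde\lambda\ \le\ \tfrac65\mu .
\end{equation}

The contraction of $G$ is carried out implicitly. Let $\tau=\tilde\lambda/2\le\lambda_S$. Break $\pi$ at every $\tau$-long gap, and at every gap whose vertices lie neither both in $Q$ nor both in one blob. Call the pieces \emph{segments}.

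A gap of the second kind is split by one of the fewer than $\kappa$ Gomory--Hu cuts of $\tilde G$ of capacity below $0.95\tilde\lambda$. These cuts have capacity $\cO(\tau)$ in $G$ and do not depend on the priorities. By Lemma~\ref{lem:gaps}(1,2), there are $\tO(\kappa)$ segments. So $\tO(n\kappa)$ interval sums give the exact capacities of all edges of the contracted $G$ that have an endpoint in $U$. The edges inside $Q$ are never listed.

\subsection{Placing the Nonterminals}
For a graph $H$ on $Q\cup U$ and a set $A\subseteq Q$, define
\[
g_H(A)=\min_{X\subseteq U}c_H(A\cup X).
\]
By Lemma~\ref{lem:sub}(1), $g_H$ is submodular and there is a unique minimal minimizer $X_H(A)$. This minimizer does not depend on the edges inside $Q$. We drop the subscript when the graph is clear, and put $\hat A=A\cup X(A)$. The next lemma uses the same uncrossing as the isolating cuts lemma \cite{LP20}.

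\begin{lemma}\label{lem:batch}
If $A\subseteq B$ then $\hat A\subseteq\hat B$, and if $A\cap B=\emptyset$ then $\hat A\cap\hat B=\emptyset$.

Moreover, suppose we are given the edges of $H$ with an endpoint in $U$, an order of $Q$, and a laminar family of $\cO(n)$ intervals of this order. Then $X(A)$ and $g(A)-w_H(A,Q\setminus A)$ can be computed for all members $A$ in $\hO(n(k+1))$ total time.
\end{lemma}
\begin{proof}
If $A\subseteq B$, then $c_H(\hat A\cup\hat B)\ge c_H(\hat B)$, so $c_H(\hat A\cap\hat B)\le c_H(\hat A)$. If $A\cap B=\emptyset$, then $c_H(\hat B\setminus\hat A)\ge c_H(\hat B)$, so $c_H(\hat A\setminus\hat B)\le c_H(\hat A)$. In both cases the claim follows from the minimality of $\hat A$.

Add $Q$, the singletons and unions of consecutive siblings to the family, so that it becomes a binary tree of intervals. Put a dummy node above the root. By the first part, the nodes $A$ with $u\in X(A)$ form a path up to $Q$, possibly empty. Call its lowest node the \emph{home} of $u$, and use the dummy node if the path is empty.

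We maintain a partition of the tree into connected pieces, and for every $u\in U$ the piece that contains its home. Initially there is one piece. To split a piece, choose an edge from a node $A$ to its parent that leaves a constant fraction of the piece on each side. Every other piece lies entirely on one side of this edge. So for the vertices whose homes are in other pieces, membership in $X(A)$ is already known. Merge them into $A$ or $Q\setminus A$ accordingly. The minimal minimum cut on the remaining $y$ nonterminals gives $X(A)$, and with it their new pieces.

Prefix sums give each $w_H(u,A)$ in constant time. So a split costs $\hO((y+1)(k+1))$. There are $\cO(n)$ splits, and each $u$ takes part in $\cO(\log n)$ of them. The total is $\hO(n(k+1))$.

Finally, compute the vectors $(w_H(u,X(A)))_{u\in U}$ bottom-up in $\cO(nk)$ time. The required value is $\sum_{u\in X(A)}w_H(u,Q\setminus A)+\sum_{u\in U\setminus X(A)}w_H(u,\hat A)$.
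\end{proof}

\subsection{A Near-Minimum Steiner Cut is an Interval of a Random Order}
This section proves the following lemma.

\begin{lemma}[\textsc{Interval Property}]\label{lem:interval}
Let $H$ be a graph on $Q\cup U$ with $\tO(n)$ edges and $Q$-mincut capacity $\mu>0$. Given $s_0\in Q$ and a number $\mu'\in[\mu,2\mu]$, we can sample in $\hO(n(k+1))$ time an order of $Q$ that starts with $s_0$ and has the following property. For each $Q$-cut $C$ with $s_0\notin C$ and $c_H(C)\le\frac65\mu$, the set $C\cap Q$ is an interval with probability $\Omega(1)$.
\end{lemma}

The idea is to build a connected graph in which $C$ is crossed by one edge, or by two edges of a common cycle. A depth-first search of that graph gives the order.

\begin{lemma}\label{lem:dfs}
Given a connected multigraph $J$ with root $s_0$, we can compute in near-linear time a vertex order starting with $s_0$ with the following property. A set $X\not\ni s_0$ is an interval if it is crossed by exactly one edge, or by exactly two edges neither of which is a bridge.
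\end{lemma}
\begin{proof}
Take a depth-first search tree, and let $T_v$ be the subtree of $v$. Let $\mathrm{low}(v)$ be the least depth reached by a back edge that starts in $T_v$, or $\infty$ if there is none. List the vertices in preorder, visiting children in nonincreasing order of $\mathrm{low}$.

If only one tree edge crosses $X$, then $X$ is a subtree and hence an interval. Otherwise both crossing edges are tree edges, and no back edge crosses $X$. Some back edge has the first of them on its fundamental cycle. That cycle crosses $X$ an even number of times, so it contains the second as well. Hence $X=T_u\setminus T_v$ for a proper ancestor $u$ of $v$.

At least one back edge leaves $T_u$, and all such edges start in $T_v$, because none crosses $X$. So at every step of the path from $u$ to $v$, the child towards $v$ has a smaller low value than its siblings and is visited last. Thus $T_v$ is a suffix of $T_u$, and $X$ is an interval.
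\end{proof}

The graph $J$ will be a random Steiner tree plus a few random links. The tree comes from a standard multiplicative weights packing.

\begin{lemma}\label{lem:pack}
Let a graph have $m'\le n^2$ edges, positive integer capacities $h$, and $Q$-mincut capacity $\mu_h>0$. For any $R\ge b\mu_h\ln n$, we can find in $\tO(Rm')$ time $R$ trees, each containing $Q$ and with all leaves in $Q$, such that each edge $e$ lies in at most $2.2\,Rh(e)/\mu_h$ of them.
\end{lemma}
\begin{proof}
Let $\eta=1/20$, and let $\mathrm{load}(e)$ count the trees chosen so far that contain $e$. Put $y(e)=(1+\eta/h(e))^{\mathrm{load}(e)}$ and $\Phi=\sum_ey(e)$. Choose the next tree by Theorem~\ref{thm:known}(e), with lengths $y(e)/h(e)$. This increases $\Phi$ by $\eta$ times the length of the tree, so by at most $2\eta\Phi/\mu_h$. At the end,
\[
(1+\eta)^{\mathrm{load}(e)/h(e)}\le y(e)\le m'\exp(2\eta R/\mu_h).
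\]
Since $2\eta/\ln(1+\eta)<2.05$, we get $\mathrm{load}(e)\le2.15\,Rh(e)/\mu_h$. The remaining slack allows the lengths to be rounded to $\cO(\log n)$ significant bits.
\end{proof}

The links come from a system of paths that is tight for all subtrees at once. The existence of such a system is the laminar locking theorem, and we follow the decomposition of \cite{IKN98}. We give the proof because we need explicit paths within our time bound.

\begin{lemma}[\textsc{Locking}]\label{lem:lock}
Let $K$ be a multigraph on $Q\cup U$ with $\tO(n(k+1))$ unit edges, and let $2K$ be $K$ with every edge doubled. Let $\mathcal D$ be a laminar family on $Q$, given as a tree. In $\hO(n(k+1))$ time we can find edge-disjoint paths in $2K$, with both ends in $Q$, such that for every $D\in\mathcal D$ exactly $2g_K(D)$ of them have exactly one end in $D$.
\end{lemma}
\begin{proof}
Extend $\mathcal D$ to a binary tree $\mathcal B$ with root $Q$ and with the singletons as leaves. Compute the laminar sets $\hat D$ by Lemma~\ref{lem:batch}. Assign every vertex to the lowest node $D$ such that $\hat D$ contains it. Vertices outside $\hat Q$ are not connected to $Q$ and can be ignored.

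\emph{Local paths.} Let $D$ be an internal node with children $D',D''$. Contract each of $\hat D'$, $\hat D''$ and the complement of $\hat D$ to a \emph{port}. By the definition of these sets, the edges at each port form a minimum cut between that port and the other two. Set aside the edges that join two ports; this preserves the property. Let $d_1,d_2,d_3$ be the remaining degrees of the ports in $K$. The property implies that they satisfy the triangle inequalities.

There are integral flows $\phi^+$ and $\phi^-$ in this local graph whose net outflows at the ports are
\[
(d_1,\ d_3-d_1,\ -d_3)\qquad\text{and}\qquad(d_1,\ -d_2,\ d_2-d_1).
\]
Indeed, a cut with nonzero net demand separates one port $i$ from the other two. Its demand is at most $d_i$ in absolute value, and its capacity is at least $d_i$.

The flows $\phi^++\phi^-$ and $\phi^+-\phi^-$ fit together in $2K$, since $|x+y|+|x-y|=2\max\{|x|,|y|\}$. Decomposing them gives $d_i+d_j-d_l$ edge-disjoint paths between ports $i$ and $j$, whenever $\{i,j,l\}=\{1,2,3\}$. Port $i$ is an end of $2d_i$ paths. So every edge of $2K$ at a port lies on a path between two different ports. This includes the edges set aside, which are such paths by themselves.

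At a leaf $D=\{x\}$, use $x$ and the complement of $\hat D$ as the two ports. A maximum flow between them saturates the edges at the second port, and gives paths in the same way.

\emph{Gluing.} Join local paths that share an edge of $2K$. Each local path enters and leaves through different ports. So a glued path moves along $\mathcal B$ without turning back, and ends at two terminals. It therefore crosses each $\hat D$ at most once. Every edge of $2K$ that crosses $\hat D$ lies on a glued path. This gives exactly $2c_K(\hat D)=2g_K(D)$ paths with one end in $D$.

\emph{Time.} If $y$ nonterminals are assigned to a node, its flows take $\hO((y+1)^2)$ time after parallel edges are merged. An edge is processed only at the nodes to which its endpoints are assigned. So building the local graphs, decomposing the flows and gluing take time near-linear in the number of unit edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interval}]
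Lower all capacities above $\lceil2\mu'\rceil$ to this value. This changes neither $\mu$ nor $c_H(C)$.

\emph{Step 1: a skeleton.} We first count cuts. Apply Lemma~\ref{lem:pack} to $H$, for the analysis only. By Markov's inequality, a $Q$-cut of capacity at most $j\mu$ is crossed by at most $5j$ edges in at least half of the trees. A tree and its crossing edges determine the cut on $Q$ up to complement. Hence at most $2^{k+2}n^{5j}$ of the $Q$-cuts have capacity at most $j\mu$, for every integer $j\ge1$.

Let $\beta=b(k+\ln n)/\mu'$. Round each $\beta w_H(e)$ independently to an adjacent integer $h(e)$, preserving its expectation. Let $K$ be the multigraph with $h(e)$ copies of $e$. It has $\tO(n(k+1))$ unit edges and $\tO(n)$ distinct edges.

By the Chernoff bound, a cut of capacity at least $j\mu$ falls below $0.98\beta\mu$ in $K$ with probability $\exp(-\Omega(bj(k+\ln n)))$. Sum this over the cuts of capacity in $[j\mu,(j+1)\mu)$ and over $j$. With probability at least $0.9$, the $Q$-mincut capacity $\mu_h$ of $K$ is at least $0.98\beta\mu$, and also $c_K(C)\le1.02\cdot\frac65\beta\mu$. In that case
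\[
\mu_h=\Theta(k+\ln n)\qquad\text{and}\qquad c_K(C)\le\tfrac54\mu_h .
\]
We assume this event. If it fails, the steps below still meet the time bound, and we return any order if $Q$ is disconnected in $K$.

\emph{Step 2: a tree.} Apply Lemma~\ref{lem:pack} to $K$ with $R=\Theta((k+\ln n)\ln n)$, and pick one of the trees $T$ uniformly at random. At least one edge of $T$ crosses $C$, and the expected number is at most $2.2\cdot\frac54=2.75$. So at most two edges cross $C$ with probability at least $1/8$. Assume this as well.

\emph{Step 3: links.} Root $T$ at $s_0$. Apply Lemma~\ref{lem:lock} to the family of terminal sets of the subtrees of $T$. Select each path independently with probability $1/(\beta\mu')=\Theta(1/\mu_h)$, which is at most $1/2$. Let $J$ consist of $T$ and one edge between the ends of each selected path. Output the order of Lemma~\ref{lem:dfs}, restricted to $Q$.

For $A\subseteq Q$, let $P(A)$ count the paths with exactly one end in $A$. The paths are edge-disjoint in $2K$, so $P(C\cap Q)\le\frac52\mu_h$. With probability $\Omega(1)$, none of these paths is selected. If only one edge of $T$ crosses $C$, we are then done.

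Suppose two edges $e_1,e_2$ of $T$ cross $C$. Removing them leaves a middle part and two outer parts, and the outer parts are on the same side of $C$. Their terminal sets $D_1,D_2$ are nonempty, as each outer part contains a leaf. By Lemma~\ref{lem:lock}, $P(D_1),P(D_2)\ge2\mu_h$. Since $D_1\cup D_2$ is $C\cap Q$ or its complement, the number of paths between $D_1$ and $D_2$ is
\[
\tfrac12\big(P(D_1)+P(D_2)-P(D_1\cup D_2)\big)\ \ge\ \tfrac34\mu_h .
\]
One of them is selected with probability $\Omega(1)$, independently of the paths counted by $P(C\cap Q)$. Its link closes a cycle through $e_1$ and $e_2$. Then $C$ is crossed in $J$ by exactly two edges, neither a bridge, and Lemma~\ref{lem:dfs} applies.
\end{proof}

\subsection{Searching the Intervals}
Let $g$ and $\tilde g$ be the functions $g_H$ of the contracted $G$ and $\tilde G$. They agree within a factor $1\pm0.01$. By \eqref{eq:mu}, Lemma~\ref{lem:interval} applies to the contracted $\tilde G$ and to $C^*$, with $\mu'=1.03\tilde\lambda$. Draw $\cO(\log n)$ orders, so that w.h.p.\ $A^*=C^*\cap Q$ is an interval of one of them. We process each order $\sigma$ as follows.

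\paragraph{Evaluating $g$.}
Move the segments of $Q$ to the front of $\pi$, sorted by the positions in $\sigma$ of their first vertices. By Lemma~\ref{lem:sums}, this takes $\tO(n\kappa)$ time. Represent each consecutive pair of $Q$ in the new order by its two positions in $\sigma$, and store these points for range reporting.

\begin{lemma}\label{lem:eval}
Let $A$ be an interval of $\sigma$ with $g(A)=\cO(\lambda_S)$, chosen independently of the priorities. Then w.h.p.\ $w(A,Q\setminus A)$ is computed in $\tO(1)$ time.
\end{lemma}
\begin{proof}
Gaps inside a segment are short. By Lemma~\ref{lem:gaps}(2), applied to the cut that attains $g(A)$, the set $A$ splits $\cO(\log n)$ of them. Now suppose $A$ splits the junction of two consecutive segments. Then it splits the earlier segment, or it separates the first vertices of the two segments. The latter happens at most twice, because the first vertices are sorted by $\sigma$.

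So $A$ and $Q\setminus A$ consist of $\cO(\log n)$ intervals of the new order. Range reporting finds their ends, and $\cO(\log^2n)$ interval sums give the value.
\end{proof}
For $\tilde G$, the corresponding value for any interval is a range sum over its $\tO(n)$ edges. Together with Lemma~\ref{lem:batch}, this lets us evaluate $\tilde g$ on any laminar family of $\cO(n)$ intervals in $\hO(n\kappa)$ time. In the same time we can evaluate $g$ on those members $A$ with $\tilde g(A)\le3\tilde\lambda$.

\paragraph{Monge matrices.}
Build a balanced binary search tree on $S\setminus\{s_0\}$, ordered by $\sigma$. The \emph{range} of a node $x$ is the maximal interval of $\sigma$ that contains $x$ but neither $s_0$ nor a proper ancestor of $x$. Ranges at the same depth are disjoint. An interval that meets $S$ and avoids $s_0$ lies in the range of the highest node that it contains.

Within the range of $x$, let $A_x(i,j)$ be the interval that extends $i\ge0$ places to the left of $x$ and $j\ge0$ places to the right. For $i<i'$ and $j<j'$, submodularity gives
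\[
g(A_x(i,j))+g(A_x(i',j'))\le g(A_x(i,j'))+g(A_x(i',j)),
\]
and likewise for $\tilde g$. So the column of the leftmost minimum in row $i$ is nondecreasing in $i$.

The minima of any set of rows are now found by the usual divide and conquer. Scan the middle row for its leftmost minimum, say in column $j$. Then recurse on the earlier rows with columns at most $j$, and on the later rows with columns at least $j$.

There are $\cO(\log n)$ rounds of recursion. The entries scanned in one round are nondecreasing in both $i$ and $j$, so they are nested intervals. Taken over all nodes $x$ of one depth, they form a laminar family of $\cO(n)$ intervals. Hence $\cO(\log^2n)$ laminar families suffice for all matrices.

\paragraph{Answering the query.}
Run this search twice.
\begin{enumerate}
\item Search with $\tilde g$, and keep the rows whose minimum is at most $2\tilde\lambda$. If $A^*$ is an interval of $\sigma$, then its row is kept, by \eqref{eq:mu}.
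\item Search the kept rows with $g$, treating every entry with $\tilde g>3\tilde\lambda$ as $+\infty$. An entry that minimizes $g$ in a kept row has $\tilde g\le2\tilde\lambda\cdot1.01/0.99<3\tilde\lambda$. So it is not suppressed, and the search behaves as if all entries were known.
\end{enumerate}
The values computed do not depend on $\pi$. Therefore the entries scanned are independent of the priorities, as Lemma~\ref{lem:eval} requires.

Over all orders, report the scanned interval $A$ with the least value $g(A)$, together with the blobs in $X_G(A)$. This is an $S$-cut of capacity $g(A)$. By Lemma~\ref{lem:blobs}, w.h.p.\ $g(A)\le g(A^*)\le c(C^*)$. The total time is $\tO(fn)+\hO(n\kappa)$. This completes the proof of Theorem~\ref{thm:steiner}.

\section{A Sensitivity Oracle for All-Pairs Mincut}\label{sec:pair}
Let $S=\{s,t\}$ and $\lambda=\lambda_S$, and fix an $(s,t)$-mincut $C^*$. In this section every $(s,t)$-cut contains $s$.

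The method of Section~\ref{sec:steiner} needs a tree that crosses $C^*$ only twice. Such a tree need not exist when $\lambda$ is well above the connectivity of the other vertices. Instead, we keep a family of candidate cuts and alternate two steps. \emph{Pruning} uses a sparse approximation of $G$ to discard candidates that are far from optimal. \emph{Coarsening} uses the smaller family to build a sparse approximation with half the error.

The function $\kappa$ of $\tilde G$ at $\tau$ lies between $\kappa(\tau/2)$ and $\kappa(2\tau)$. So the Gomory--Hu tree of $\tilde G$ gives $\rho$ up to a constant factor. By Lemma~\ref{lem:gaps}(3), we can compute an integer $r=\tO(\rho)$ such that w.h.p.
\begin{equation}\label{eq:r}
\text{every $(s,t)$-cut $C$ splits at most } r\lceil c(C)/(2\lambda)\rceil \text{ gaps.}
\end{equation}
At most $n^x$ of the $(s,t)$-cuts split $x$ gaps or fewer. If $r>n^{1/11}$, a maximum flow in $G$ meets the claimed bound, so we assume otherwise.

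For a set $\Gamma$ of arcs on $V$, let $\cL(\Gamma)$ be the family of $(s,t)$-cuts that no arc of $\Gamma$ leaves. There will be $\cO(\log n)$ phases. Let $L=\Theta(\log n)$ be at least ten times their number, and put $\Lambda=bLr\ln n$.

\begin{definition}[$\delta$-tight]
The set $\Gamma$ is \emph{$\delta$-tight} if $C^*\in\cL(\Gamma)$, and every $C\in\cL(\Gamma)$ splits at most $r$ gaps and satisfies $c(C)\le\lambda+\Lambda\delta$.
\end{definition}

\subsection{Pruning}
The procedure $\textsc{Prune}(\Gamma,H,\delta)$ takes an undirected graph $H$. It adds the arcs of $\Gamma$ to $H$ with infinite capacity and computes a maximum $(s,t)$-flow. It then adds each residual arc to $\Gamma$ independently, with probability $\min\{1,y/(L\delta)\}$ if the arc has residual capacity $y$.

For $C\in\cL(\Gamma)$, the total residual capacity leaving $C$ is
\[
\res(C)=c_H(C)-\min_{C'\in\cL(\Gamma)}c_H(C').
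\]
So $C$ is discarded with probability at most $\res(C)/(L\delta)$. It survives with probability at most $\exp(-\res(C)/(L\delta))$.

\begin{lemma}\label{lem:prune}
In each of the following cases, $\textsc{Prune}(\Gamma,H,\delta)$ produces a $\delta$-tight set with probability at least $1-3/L$.
\begin{enumerate}
\item $\Gamma=\emptyset$, $H$ is an $\epsilon$-sparsifier with $1/\Lambda\le\epsilon<2/\Lambda$, and $\delta=2\epsilon\tilde\lambda$.
\item $\Gamma$ is $2\delta$-tight, and $|c_H(C)-c(C)|\le\delta$ for all $C\in\cL(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $\res(C^*)\le2\delta$. So $C^*$ is discarded with probability at most $2/L$.

(1) We have $\epsilon\lambda\le\delta\le3\epsilon\lambda$. For $j\ge1$, consider the cuts with $2j\lambda<c(C)\le2(j+1)\lambda$. By \eqref{eq:r}, there are at most $n^{2rj}$ of them. Each has $\res(C)\ge j\lambda/2$, and so survives with probability at most $\exp(-j\Lambda/(12L))=n^{-bjr/12}$. Hence w.h.p.\ every survivor has capacity at most $2\lambda\le\lambda+\Lambda\delta$. By \eqref{eq:r}, it splits at most $r$ gaps.

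(2) The family $\cL(\Gamma)$ has at most $n^r$ members. A member with $c(C)>\lambda+\Lambda\delta$ has $\res(C)>(\Lambda-2)\delta$. It survives with probability at most $n^{-br/2}$, and a union bound finishes the proof.
\end{proof}

\subsection{Coarsening}
\begin{lemma}[\textsc{Coarsening}]\label{lem:coarse}
Let $\Gamma$ be $2\delta$-tight. In $\tO(r|\Gamma|+nr^{11})$ time we can build a graph $H$ on $V$, with $\tO(nr^7)$ edges of integer capacity, such that $|c_H(C)-c(C)|\le\delta$ for all $C\in\cL(\Gamma)$.
\end{lemma}
The point is that the size of $H$ does not depend on $\delta$. We write $\cL=\cL(\Gamma)$, and first show that this family is governed by few chains.

Temporarily add the arcs $(v,s)$ and $(t,v)$ to $\Gamma$ for all $v$, which does not change $\cL$. A \emph{chain} is a sequence of vertices in which every vertex reaches all earlier ones along $\Gamma$. Every member of $\cL$ meets a chain in a prefix.

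\begin{lemma}[\textsc{Chain Property}]\label{lem:chains}
In $\tO(r(|\Gamma|+n))$ time we can partition $V$ into $q=\cO(r\log n)$ chains, and prepare to answer reachability queries in constant time.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_y$, with $y\ge2$, be vertices none of which reaches another. Let $K_1,\dots,K_y$ be their strong components. None contains $s$ or $t$, and none reaches $t$. Let $C_0$ be the set of vertices outside these components that are reachable from some $v_i$. No arc leads from $C_0$ to a component $K_i$, or between two such components. So $C_0\cup\bigcup_{i\in X}K_i$ belongs to $\cL$ for every $X\subseteq\{1,\dots,y\}$.

Each $K_i$ splits some gap, which gives at least $y/2$ distinct gaps. For a uniformly random $X$, each of them is split with probability $1/2$. Hence $y\le4r$. By Dilworth's theorem, $4r$ chains cover $V$.

In the acyclic graph of strong components, repeatedly find a path with the most uncovered vertices, and make these vertices a chain. Each round takes linear time and covers at least a $1/(4r)$ fraction of what remains. So $\cO(r\log n)$ rounds suffice. Finally, one linear-time pass per chain computes, for every vertex, the prefix of that chain which it reaches.
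\end{proof}

\paragraph{Construction of $H$.}
For $0\le\ell\le\lceil\log_2n\rceil$, cut $\pi$ into consecutive \emph{blocks} of $2^\ell$ vertices, the last possibly shorter. These are the blocks of \emph{level} $\ell$. A \emph{cell} is a pair $(I,J)$ of blocks of one level, with $I$ before $J$. It stands for the edges between $I$ and $J$. Put $\theta=\delta/(r^2\lceil\log_2n\rceil)$. A cell is \emph{critical} if $w(I,J)>\theta$ and some member of $\cL$ splits both $I$ and $J$.

Start with the cells formed by the two halves of a block. They partition all vertex pairs. As long as a critical cell remains, replace it by the at most four cells one level below it. Cells of level $0$ are never critical.

For each final cell $(I,J)$, use interval sums to compute its \emph{marginals}: the values $w(x,J)$ for $x\in I$ and $w(I,y)$ for $y\in J$. Add to $H$ at most $|I|+|J|$ edges between $I$ and $J$ with the same marginals. To find them, repeatedly join two vertices with positive remaining marginals, one from each side, by an edge whose capacity is the smaller of the two.

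\paragraph{Accuracy of $H$.}
Let $C\in\cL$, and let $(I,J)$ be a final cell. If $C$ does not split $I$, the cell contributes $w(I,J\setminus C)$ or $w(I,J\cap C)$ to $c(C)$. This depends only on the marginals, so the contribution to $c_H(C)$ is the same. The case in which $C$ does not split $J$ is symmetric.

If $C$ splits both blocks, then $w(I,J)\le\theta$, because the cell is not critical. Both contributions then lie in $[0,\theta]$. The cut $C$ splits at most $r$ blocks of each level, so there are at most $r^2\lceil\log_2n\rceil$ such cells. The total error is at most $\delta$.

\paragraph{Recognizing critical cells.}
If a block $I$ meets chain $i$, let $a_i(I)$ and $z_i(I)$ be the first and last vertices of $I$ in that chain. A member $C\in\cL$ splits $I$ if and only if $a_i(I)\in C$ and $z_j(I)\notin C$ for some $i,j$. Say that a cell $(I,J)$ has \emph{type} $(i,j,i',j')$ if some $C\in\cL$, called a \emph{witness}, satisfies
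\[
a_i(I),\,a_{i'}(J)\in C\qquad\text{and}\qquad z_j(I),\,z_{j'}(J)\notin C .
\]
This holds exactly when neither of the first two vertices reaches either of the last two. In that case the set reachable from the first two is a witness. So a cell is tested in $\tO(q^4)$ time.

It remains to show that few cells are critical. This is where we use that all members of $\cL$ are nearly optimal.

\begin{lemma}[\textsc{Few Critical Cells}]\label{lem:count}
A level with $N$ blocks has $\tO(r^7N)$ critical cells.
\end{lemma}
\begin{proof}
Fix one of the $q^4$ types $(i,j,i',j')$. Arrange the critical cells of this type in a grid. Its rows are the blocks $I$, sorted by $a_i(I)$ along chain $i$. Its columns are the blocks $J$, sorted by $a_{i'}(J)$ along chain $i'$. The grid has at most $2N$ antidiagonals. We show that each contains $\tO(r^3)$ of these cells.

Let $(I_1,J_1),\dots,(I_M,J_M)$ be the cells on one antidiagonal, with witnesses $C_1,\dots,C_M$, and assume $M>2r$. Number them so that $a_i(I_x)$ increases and $a_{i'}(J_x)$ decreases with $x$. Then
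\begin{equation}\label{eq:mono}
a_i(I_x)\in C_y\ \text{ for } x\le y,\qquad\qquad a_{i'}(J_x)\in C_y\ \text{ for } x\ge y .
\end{equation}

Choose $y\le r$ such that $z_j(I_y)$ is the earliest of $z_j(I_1),\dots,z_j(I_r)$ in chain $j$. We claim that $z_j(I_x)$ comes later than $z_j(I_y)$ for every $x>r$. Otherwise $C_x$, which misses $z_j(I_x)$, also misses $z_j(I_1),\dots,z_j(I_r)$. By \eqref{eq:mono}, $C_x$ then splits the $r+1$ blocks $I_1,\dots,I_r,I_x$, which is impossible.

Put $C'=C_y$. By the claim and \eqref{eq:mono}, for every $x>r$ the cut $C'$ misses a vertex of $I_x$ and contains a vertex of $J_x$. Now reverse the numbering and exchange the roles of rows and columns. This gives a cut $C$ among the last $r$ witnesses which, for every $x\le M-r$, contains a vertex of $I_x$ and misses a vertex of $J_x$.

Together, $C$ and $C'$ split at most $2r$ blocks. A block occurs at most once as some $I_x$ and at most once as some $J_x$. So for at least $M-6r$ indices $r<x\le M-r$, neither block is split by either cut. For these indices,
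\[
I_x\subseteq C\setminus C'\qquad\text{and}\qquad J_x\subseteq C'\setminus C .
\]
Both $C\cap C'$ and $C\cup C'$ are $(s,t)$-cuts. By Lemma~\ref{lem:sub}(1) and $2\delta$-tightness,
\[
(M-6r)\,\theta\ \le\ w(C\setminus C',C'\setminus C)\ \le\ \tfrac12\big(c(C)+c(C')-2\lambda\big)\ \le\ 2\Lambda\delta .
\]
Hence $M\le6r+2\Lambda r^2\lceil\log_2n\rceil=\tO(r^3)$.
\end{proof}

Every cell that we examine is an initial cell or lies directly below a critical cell. So we examine $\tO(r^7n/2^\ell)$ cells of level $\ell$. Each takes $\tO(2^\ell+q^4)$ time and adds $\cO(2^\ell)$ edges to $H$. This completes the proof of Lemma~\ref{lem:coarse}.

\subsection{Answering the Query}
Let $\epsilon$ be the power of two in $[1/\Lambda,2/\Lambda)$. Apply the $f$ changes to the $\epsilon$-sparsifier, in $\tO(fnr^2)$ time. One \emph{run} of the algorithm is as follows.
\begin{enumerate}
\item Set $\delta=2\epsilon\tilde\lambda$, and obtain $\Gamma$ by pruning with the $\epsilon$-sparsifier as in Lemma~\ref{lem:prune}(1).
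\item While $\Lambda\delta\ge1$: halve $\delta$, build $H$ by Lemma~\ref{lem:coarse}, and call $\textsc{Prune}(\Gamma,H,\delta)$.
\item Return the set of vertices reachable from $s$ along $\Gamma$. Compute its capacity with $\cO(r^2)$ interval sums.
\end{enumerate}
Initially $\Lambda\delta\le6\lambda\le6nW$, so there are $\cO(\log n)$ phases. By Lemma~\ref{lem:prune}, $\Gamma$ is $\delta$-tight after every phase with probability at least $0.7$. In that case $\Lambda\delta<1$ at the end. Since capacities are integers, every member of $\cL(\Gamma)$ is then an $(s,t)$-mincut, including the set returned.

Every arc of $\Gamma$ is an orientation of an edge of one of the graphs $H$, so $|\Gamma|=\tO(nr^7)$. A successful run therefore takes $\hO(nr^{11})$ time. We abort a run that exceeds this bound. A run that finishes always returns an $(s,t)$-cut with its exact capacity, because a cut with $\res(C)=0$ survives every pruning. The best of $\cO(\log n)$ independent runs is an $(s,t)$-mincut w.h.p. This completes the proof of Theorem~\ref{thm:pair}.

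\section{Lower Bound}\label{sec:lb}
Quadratic lower bounds for two failures are known in related settings \cite{Bha25,CKS26}. The following short argument covers every density and every size of $S$.

\paragraph{Construction of the graph.}
Let $N=n/2-1$. Take two paths $u_0,\dots,u_{N+1}$ and $v_0,\dots,v_{N+1}$ with common ends $s=u_0=v_0$ and $t=u_{N+1}=v_{N+1}$. Give their $n$ edges capacity $n^4$. Fix $m-n\le N^2$ pairs $(u_i,v_j)$ with $1\le i,j\le N$, and give each an arbitrary capacity in $\{1,\dots,n\}$. Let $S$ be any set of the prescribed size that contains $s$ and $t$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For $0\le i,j\le N$, let the edges $(u_i,u_{i+1})$ and $(v_j,v_{j+1})$ fail. Up to complement, only the cut $\{u_0,\dots,u_i,v_0,\dots,v_j\}$ avoids all remaining path edges. The other edges have total capacity below $n^4$, so this cut is the $S$-mincut. Call its capacity $c_{i,j}$. For $1\le i,j\le N$,
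\[
c_{i,j-1}+c_{i-1,j}-c_{i,j}-c_{i-1,j-1}=2w(u_i,v_j).
\]
The answers thus determine which of the $n^{m-n}$ graphs is stored. The failed edges have the same capacity in all these graphs. So $\Omega(m\log n)$ bits are needed. For a randomized structure with error at most $n^{-3}$ per query, fix the random bits so that all these queries are correct for at least half of the graphs.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have given a Sensitivity Oracle of near-optimal space for exact Steiner and all-pairs mincuts in weighted graphs. It allows any number of failures, and the Steiner set is part of the query. For dense graphs this answers Question~\ref{q} whenever $f+\kappa(\lambda_S)\le n^{1-\Omega(1)}$. For pairs it also does so whenever $f$ and $\rho$ are at most a small power of $n$.

Three problems remain. The first is to combine the two theorems into a query time of $\hO(n(f+\rho))$ for every Steiner set; we have not tried to optimize the exponent $11$. The second is to decide whether the capacity alone can be reported in $o(n)$ time with near-linear space. The third is to make the oracle deterministic.

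\end{document}
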